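# Heegaard Floer Homology Determines All but Fifteen Seifert Homology Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the botany problem for the Heegaard Floer homology of Seifert homology spheres. The graded ranks of $\widehat{HF}$ determine an oriented Seifert homology sphere among all such manifolds. Up to orientation there are exactly fifteen exceptions, which are Brieskorn spheres falling into six classes. In particular, at most three Seifert homology spheres share the same Floer homology, and Floer homology detects the number of singular fibers.

*MSC-2020: 57K18, 57R58, 32S25, 11P21*

## 1. Introduction

Ozsváth and Szabó associate to an oriented integral homology sphere a $\mathbb Z$-graded $\mathbb Z[U]$-module $HF^+$ and a finitely generated graded group $\widehat{HF}$ [OS1]. For Seifert homology spheres, both can be computed from the multiplicities of the singular fibers [OS2, N]. This article is about the inverse problem of recovering the manifold from its Floer homology.

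Let $1<p_1<\dots<p_l$ be pairwise relatively prime, with $l\ge3$. We write $\Sigma(p_1,\dots,p_l)$ for the Seifert homology sphere with these multiplicities, oriented as the boundary of a negative definite plumbing. It is a *Brieskorn sphere* if $l=3$. Up to orientation, these manifolds and $S^3$ are all the Seifert homology spheres. The following is the botany problem of Karakurt and Lidman [KL].

**Question 1.1.** Which Seifert homology spheres have isomorphic Heegaard Floer homology?

Rustamov [R] and Eftekhary [E] settled the case of trivial reduced homology. Can and Karakurt [CK] rewrote Némethi's algorithm in terms of a numerical semigroup. They deduced that each module arises from only finitely many Seifert homology spheres, and listed those of complexity at most two. Karakurt and Lidman [KL] made the finiteness effective: if the reduced homology has rank $n\geq 1$, then $l!<\max\{2n,7\}$ and $p_l<6n+7$. They also tabulated the cases $n\le12$. These results reduce the question for any one module to a finite search, whose size grows with the rank. We answer it for all modules at once.

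**Theorem 1.2.** *For oriented Seifert homology spheres $Y$ and $Y'$, the following are equivalent.*

1. *$HF^+(Y)\cong HF^+(Y')$ as $\mathbb Z$-graded $\mathbb Z[U]$-modules.*
2. *$\widehat{HF}(Y)$ and $\widehat{HF}(Y')$ have the same rank in every degree.*
3. *Either $Y$ and $Y'$ are orientation-preservingly homeomorphic or, after possibly reversing both orientations, they lie in the same row of Table 1.*

| $Y$ | $HF^+(-Y)$ |
|---|---|
| $\Sigma(2,3,13),\ \Sigma(2,5,7),\ \Sigma(3,4,5)$ | $\mathcal T^+_{(0)}\oplus\mathbb Z^2_{(0)}$ |
| $\Sigma(2,3,17),\ \Sigma(2,5,9)$ | $\mathcal T^+_{(-2)}\oplus\mathbb Z^2_{(-2)}$ |
| $\Sigma(2,5,13),\ \Sigma(2,7,9),\ \Sigma(3,5,7)$ | $\mathcal T^+_{(-2)}\oplus\mathbb Z_{(-2)}\oplus\mathbb Z^2_{(0)}$ |
| $\Sigma(2,7,11),\ \Sigma(3,4,11)$ | $\mathcal T^+_{(-2)}\oplus\mathbb Z^2_{(-2)}\oplus\mathbb Z^2_{(0)}$ |
| $\Sigma(2,7,17),\ \Sigma(2,9,13),\ \Sigma(3,4,17)$ | $\mathcal T^+_{(0)}\oplus\mathbb Z^3_{(0)}\oplus\mathbb Z^2_{(2)}\oplus\mathbb Z^2_{(6)}$ |
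| $\Sigma(2,7,23),\ \Sigma(3,4,23)$ | $\mathcal T^+_{(-2)}\oplus\mathbb Z^3_{(-2)}\oplus\mathbb Z^2_{(0)}\oplus\mathbb Z^2_{(2)}\oplus\mathbb Z^2_{(6)}$ |

*Table 1. All coincidences. Here $\mathcal T^+=\mathbb Z[U,U^{-1}]/U\mathbb Z[U]$, and a subscript gives the lowest degree.*

The first two rows appear in [CK], and all six lie in the range tabulated in [KL]. What is new is that there are no others.

**Corollary 1.3.** *A graded $\mathbb Z[U]$-module is the Heegaard Floer homology of at most three oriented Seifert homology spheres. Among Seifert homology spheres, $\widehat{HF}$ determines the number of singular fibers. It determines the oriented manifold whenever this number is at least four, or the reduced homology has rank at least ten.*

The absolute grading is essential, since $\Sigma(2,3,6k+1)$ and $\Sigma(2,3,6k+5)$ have the same graded root for every $k$.

The proof combines two kinds of information. The branches near the top of the graded root record the smallest elements of the semigroup of [CK]. The absolute grading records the Milnor number of the singularity whose link is $Y$, through relations that are familiar from [NW, NN]. We show that together they determine the two largest multiplicities and the product of the others. The remaining multiplicities can then be read off one at a time. Kubasch and Schefler [KS] proved a result of the same kind in another setting: lattice cohomology determines the semigroup of an irreducible plane curve singularity.

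In Section 2 we extract three invariants from Floer homology, and in Section 3 we compare the tops of two graded roots. Section 4 treats Brieskorn spheres, and Section 5 treats four or more singular fibers. Theorem 1.2 is proved in Section 6.

## 2. Graded Roots and the Depth Function

Until Section 6, all spheres have $l\geq3$ and differ from $\Sigma(2,3,5)$. For $Y=\Sigma(p_1,\dots,p_l)$ put
$$P=p_1\cdots p_l,\qquad g_i=P/p_i,\qquad \chi=l-2-\sum_i 1/p_i,\qquad N=P\chi>0 .$$
Let $G$ be the semigroup generated by $0,g_1,\dots,g_l$. For $n\in\mathbb Z$, let $x_i(n)\in\{0,\dots,p_i-1\}$ solve $x_i(n)g_i\equiv n \pmod{p_i}$. In the form given in [CK], Némethi's functions are
$$\Delta(n)=1+\frac nP-\sum_i\frac{x_i(n)}{p_i},\qquad \tau(0)=0,\quad \tau(n+1)=\tau(n)+\Delta(n). \tag{2.1}$$
We use them on all of $\mathbb Z$. We have $n=\sum x_i(n)g_i+(\Delta(n)-1)P$ and $\Delta(\sum y_ig_i)=1+\sum\lfloor y_i/p_i\rfloor$. Hence $\Delta(n)>0$ if and only if $n\in G$. Since $x_i(N-n)=p_i-1-x_i(n)$,
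$$\Delta(N-n)=-\Delta(n),\qquad \tau(N+1-n)=\tau(n). \tag{2.2}$$
In particular $\Delta(n)\ge0$ for $n>N$.

Let $K$ be the canonical class of the negative definite plumbing, and let $s$ be its number of vertices. Recall that $8$ divides $K^2+s$.

**Theorem 2.1** ([N]; see [CK, Section 2]). *The module $HF^+(-Y)$ is the module of the graded root of $(\tau(n))_{n\geq0}$, with degrees shifted by $-(K^2+s)/4$. In particular it vanishes in odd degrees, and in degree $2k-(K^2+s)/4$ it is free of rank*
$$c(k)=\#\{n\ge0:\ \tau(n)\le k<\tau(n+1)\}.$$

**Definition 2.2.** The *depth* of an integer $n$ is $h(n)=1-\tau(n+1)$. An element $n\in G$ is *visible* if $2n<N$. The *profile* $H$ of $Y$ is the multiset to which each visible $n$ contributes $h(n),h(n)+1,\dots,h(n)+\Delta(n)-1$. We put $\nu=-\tau(\lceil N/2\rceil)$, and define $\mu$ by
$$2(\mu+1)=P\Big(\chi^2+l-2-\sum_i p_i^{-2}\Big). \tag{2.3}$$

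For $l=3$ we have $\mu=(p_1-1)(p_2-1)(p_3-1)$, and $|H|$ counts the triples of odd positive integers with $x/p_1+y/p_2+z/p_3<1$.

**Lemma 2.3.** *Define $\delta_i$ by $2\delta_i-1=(N+g_i)/p_i$, and let $\Phi(t)=Pt(\chi-t)/2$.*

1. *$h(0)=0$, and $h(n)-h(n-g_i)=\delta_i-1-\lfloor n/p_i\rfloor$ for all $n$.*
2. *If $2n<N$ and $n-m\in G$, then $h(n)\ge h(m)$.*
3. *$|h(kg_i)-\Phi(k/p_i)|<k/2$ for $k\ge1$. In particular $h(g_l)\le h(g_{l-1})\le\cdots$ as long as these generators are visible.*
4. *$|8\nu-P\chi^2|\le p_1+\dots+p_l$.*

*Proof.* Let $F(n)=h(n)-h(n-g_i)$. By (2.1), $\Delta(n)-\Delta(n-g_i)$ is $1$ if $p_i\mid n$ and $0$ otherwise. So $F(n)=F(0)-\lfloor n/p_i\rfloor$. By (2.2), $F(N+g_i-1)=-F(0)$. As $p_i$ divides $N+g_i$, this gives $F(0)=\delta_i-1$ and proves (1). If $2n<N$, then $F(n)\ge0$, which proves (2).

Summing (1) gives $h(kg_i)=\Phi(k/p_i)+\sum_{j=1}^k(\{jg_i/p_i\}-\frac12)$, where $\{\cdot\}$ is the fractional part. This proves (3), because $p_i\nmid g_i$ and $\Phi$ increases on $[0,\chi/2]$.

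Summing (2.1) gives
$$\tau(n)=\frac{n(n-N-1)}{2P}+\sum_i\epsilon_i,\qquad \epsilon_i=\sum_{m=0}^{n-1}\frac{(p_i-1)/2-x_i(m)}{p_i}.$$
Over a period, the terms of $\epsilon_i$ sum to zero, the positive ones sum to at most $p_i/8$, and the first is at least $1/4$. Hence $2-p_i\le8\epsilon_i\le p_i$. At $n=\lceil N/2\rceil$ we get $8\nu=P\chi^2+2\chi+\iota/P-8\sum\epsilon_i$ with $\iota\in\{0,1\}$, and (4) follows. ∎

**Proposition 2.4.** *The graded ranks of $HF^+(-Y)$ determine $H$, $\nu$ and $\mu$. Moreover,*
$$\mu=12(2|H|+\nu)+K^2+s. \tag{2.4}$$

*Proof.* Let $u(k)$ be the multiplicity of $-k$ in $H$. It counts the steps of $\tau$ on $[0,\lceil N/2\rceil]$ that cross the level $k+\frac12$ upwards. By (2.2), the upward crossings on the rest of $[0,N+1]$ correspond to the downward crossings on $[0,\lceil N/2\rceil]$. Beyond $N+1$ there is one upward crossing for each $k\ge0$. Adding these,
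$$c(k)=2u(k)+1\ \text{ if } k\ge-\nu,\qquad c(k)=2u(k)\ \text{ if } k<-\nu.$$
By Lemma 2.3, $\min H=0$. So the largest degree in which the rank exceeds one is $-(K^2+s)/4$. The ranks therefore determine $K^2+s$, $H$ and $\nu$.

It remains to prove (2.4). The sphere $Y$ is the link of the Brieskorn–Hamm singularity, the preimage of a generic linear plane under the map $(z_i)\mapsto(z_i^{p_i})$ of $\mathbb C^l$. By Pinkham's formula [P, Theorem 5.7], its geometric genus is $p_g=\sum_{n\ge0}\max\{0,-\Delta(n)\}$, which equals $2|H|+\nu$ by (2.2). By Laufer's formula [L], its Milnor number is $12p_g+K^2+s$. The Milnor fiber covers an affine plane with branching along $l$ generic lines, so its Euler characteristic is
$$P\Big(\tbinom{l-1}{2}-(l-2)\sum_i\frac1{p_i}+\sum_{i<j}\frac1{p_ip_j}\Big)=\mu+1 .$$
Thus $\mu$ is the Milnor number. ∎

**Example 2.5.** For $\Sigma(2,7,17)$ we have $N=71$. The visible elements are $0,14,28,34$, with depths $0,2,3,3$. Also $\nu=2$ and $\mu=96$, so $K^2+s=-24$.

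## 3. Comparing Two Profiles

We call $Y$ and $Y'$ *similar* if they have the same $H$, $\nu$ and $\mu$. Primes always refer to $Y'$. Put
$$r=p_l,\quad q=p_{l-1},\quad A=p_1\cdots p_{l-2},\quad B=A\sum_{i\le l-2}\Big(1-\frac1{p_i}\Big),\quad \delta=\delta_l,$$
$$Q=g_l=Aq,\qquad \rho=r/q,\qquad \alpha=A/\rho=Q/r,\qquad \beta=A\rho .$$
Neither $\alpha$ nor $\beta$ is an integer. Since $N=Bqr-A(q+r)$,
$$X:=qB=2\delta-1+A,\qquad Z:=rB=2\delta_{l-1}-1+A. \tag{3.1}$$
The element $kQ$ is visible if and only if $(2k+1)\alpha<2\delta-1$. Its depth is
$$f(k)=\gamma_1+\dots+\gamma_k,\qquad \gamma_j=\delta-1-\lfloor j\alpha\rfloor. \tag{3.2}$$
Let $d=f(1)$, the integer nearest to $\tilde d=\Phi(1/r)$. If $g_{l-1}$ is visible, let $e=\delta_{l-1}-1-\lfloor\beta\rfloor$ be its depth. This is the integer nearest to
$$\tilde e=\Phi(1/q)=\tfrac12\big(\rho(2\delta-1-A)-A\big). \tag{3.3}$$
If $g_{l-1}$ is not visible, let $e=\infty$.

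**Lemma 3.1.** *Every element of $H$, other than the numbers $f(j)$ with $jQ$ visible, is at least $e$. If $Y$ and $Y'$ are similar and $|H|\ge2$, then the following hold.*

1. *$d=d'$, that is, $\delta-\lfloor\alpha\rfloor=\delta'-\lfloor\alpha'\rfloor$. If $\alpha\ge\alpha'$, then $\gamma_j\le\gamma'_j$ for all $j$.*
2. *Suppose $e<e'$, and let $k$ be the number of $j\ge0$ with $jQ$ visible and $f(j)\le e$. Then $k\geq2$, the element $kQ'$ is visible, $f'(j)=f(j)$ for $j<k$, and $f'(k)=e$.*
3. *If $e<e'$ and $\alpha\ge\alpha'$, then $kQ$ is not visible. Thus $f(j)=f'(j)\le e$ whenever $jQ$ is visible.*

*Proof.* Any other element of $H$ comes from a visible $n$ that is not a multiple of $Q$ or has $\Delta(n)\ge2$. In both cases $n-g_i\in G$ for some $i<l$, so $h(n)\ge h(g_i)\ge e$.

Hence $d$ is the second smallest element of $H$. By Hermite's identity, $\gamma_j=d-\sum_{i=1}^{j-1}\lfloor\alpha+i/j\rfloor$. This proves (1).

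In (2), the $k+1$ smallest elements of $H$ are $f(0),\dots,f(k-1),e$. They are less than $e'$, so they are also $f'(0),\dots,f'(k)$.

In (3), part (1) gives $f(k)\le f'(k)=e$. By the definition of $k$, the element $kQ$ is not visible. ∎

## 4. Brieskorn Spheres

**Proposition 4.1.** *Two distinct similar Brieskorn spheres lie in the same row of Table 1.*

*Proof.* Write $Y=\Sigma(p,q,r)$. Then $A=p$, $2\delta=(p-1)(q-1)$, $Q=2\delta+p+q-1$ and $\mu=2\delta(r-1)$.

We have $|H|=1$ exactly when $3pq>r(pq-p-q)$. The solutions are
$$(2,3,7),\ (2,3,11),\ (2,3,13),\ (2,3,17),\ (2,5,7),\ (2,5,9),\ (3,4,5),\ (3,4,7),$$
with $\mu=12,20,24,32,24,32,24,36$. Equal values of $\mu$ give the first two rows.

Now let $|H|\ge2$. Then
$$\delta(r-1)=\delta'(r'-1),\qquad \delta-\lfloor\alpha\rfloor=\delta'-\lfloor\alpha'\rfloor. \tag{4.1}$$
If $\alpha=\alpha'$, then $Q$, $r$ and $\delta$ agree, so $Y=Y'$. We may therefore assume $\alpha>\alpha'$. Put $j=\lfloor\alpha\rfloor$ and $i=\delta-\delta'$, so that $0\le i\le j\le p-1$.

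**Case $i\ge2$.** Let $t=\sqrt{2\delta'}$, so $Q'\ge(t+1)^2$. From $Q>jr$, $Q'<(j+1-i)r'$ and $\delta'r'<\delta r$ we get
$$t^2(t+1)^2<2\delta Q\,(j+1-i)/j. \tag{4.2}$$
With $u=p-1$ and $v=q-1$, we have $t^2=uv-2i$, and the right side is at most $(u+1)(u+1-i)v(v+1)$. Taking square roots gives
$$t<4+\frac u2-\frac v{2u}\quad(i=2),\qquad t<\frac{23}4-\frac{v-u}2\quad(i\geq3).$$
Since $i\le u$, this confines $(p,q)$ to
$$(3,4),\ (3,5),\ (3,7),\ (3,8),\ (4,5),\ (4,7),\ (5,6),\ (5,7),\ (5,8),\ (6,7),\ (7,8).$$
For each of these except $(4,5)$, inequality (4.2) forces $j=p-1$. So $Y$ is one of
$$(3,5,7),\ (3,7,8),\ (3,7,10),\ (3,8,11),\ (4,5,7),\ (4,5,9),\ (4,7,9),\ (5,6,7),\ (5,7,8),\ (5,8,9),\ (7,8,9).$$
Now $\delta'=\delta-i$ divides $\delta(r-1)$. This leaves $(\delta',r')=(2,13)$, $(5,15)$, $(4,10)$, $(4,13)$, $(6,13)$, $(6,11)$, always with $i=j$. Then $(t+1)^2\le Q'<r'$, which holds only in the first case. That case is the pair $\Sigma(3,5,7)$, $\Sigma(2,5,13)$.

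**Case $i=1$.** Put $n=\delta'$. By (4.1), $r=cn+1$ and $r'=r+c$ for an integer $c\ge1$. Also $r<pq$.

For $n\le4$, these conditions and coprimality leave pairs from the third and fifth rows of Table 1, together with the following pairs, which are not similar.

| $Y$ | $Y'$ | $\lvert H\rvert,\ \lvert H'\rvert$ |
|---|---|---|
| $(2,7,13)$ | $(2,5,19)$ | $2,\ 3$ |
| $(3,5,13)$ | $(2,7,17)$ or $(3,4,17)$ | $3,\ 4$ |
| $(2,11,13)$ | $(3,5,16)$ | $4,\ 5$ |
| $(2,11,21)$ | $(3,5,26)$ | $6,\ 7$ |

Let $n\ge5$. The inequalities $Q'<jr'$ and $jr<Q$ say that
$$p'+q'-jc\ \le\ (jc-2)n+j\ \le\ p+q. \tag{4.3}$$
The first gives $jc\ge3$. The second then gives $p+q\ge\delta$, that is, $(p-3)(q-3)\le8$.

Suppose $p\ge3$. Then $p+q\le n+5$, so $jc=3$. Hence $p'+q'<2n+3$, which forces $p'\ge3$, and therefore $n\notin\{5,8,11\}$. For $p\ge4$, only $(p,q)=(5,6)$ and $(4,11)$ remain. In the first case $r$ is even, and in the second $r'$ is even and $(p',q')=(5,8)$. Both contradict coprimality.

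So $p\le3$ and $j=1$. By (4.3) there are three families, and in each the indicated multiple of $Q$ is visible.

| $Y$ | $p'$ | $e$ | a larger depth |
|---|---|---|---|
| $(2,\,2n+3,\,3n+1)$ | $\ge3$ | $\le\frac32n-3$ | $f(2)\ge2n-4$ |
| $(2,\,2n+3,\,4n+1)$ | $\ge2$ | $2n-4$ | $f(2)=2n-3$ |
| $(3,\,n+2,\,3n+1)$, $n\geq6$ | $\ge3$ | $\le3n-8$ | $f(3)=3n-6$ |

If $p'=2$, then $Y'=\Sigma(2,2n+1,4n+5)$ and $e'=2n-3$. If $p'\ge3$, then $\rho'>p'$ because $\alpha'<1$. So (3.3) gives $\tilde e'>p'(2n-2-p')/2\ge3n-\frac{15}2$, and $e'\ge3n-7$. In every case $e<e'$, and the last column contradicts Lemma 3.1(3).

**Case $i=0$.** Here $r=r'$, $\delta=\delta'$ and $p<p'<q'<q$. We claim that the pair appears in Table 2. That table shows that the profiles differ except for $\Sigma(2,7,r)$ and $\Sigma(3,4,r)$ with $r=11,17,23$, which are in Table 1. So the claim finishes the proof.

| $r$ | 11 | 13 | 17 | 19 | 23 | 25 | 29 | 31 | 37 |
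|---|---|---|---|---|---|---|---|---|---|
| $(2,7)$, $(3,4)$ | 1, 1 | 1, 5 | 8, 8 | 8, 9 | 13, 13 | 13, 17 | 22, 23 | 29, 24 | 38, 45 |
| $(2,9)$, $(3,5)$ | 4, 5 | 8, 5 | 9, 19 | 23, 20 | 25, 31 | | 46, 51 | 58, 61 | 80, 89 |
| $(3,7)$, $(4,5)$ | 15, 16 | 23, 24 | 37, 40 | 49, 41 | 96, 99 | | 144, 151 | | |
| $(3,10)$, $(4,7)$ | 39, 43 | | | | | | | | |

*Table 2. Sums of the profiles of $\Sigma(p,q,r)$ and $\Sigma(p',q',r)$, computed by Lemma 2.3(1).*

From $q'/q>(p-1)/(p'-1)$ we get $p'/q'-p/q<2(p'-p)/q'$. By (3.3),
$$\tilde e'-\tilde e>\tfrac12(p'-p)\big(r(1-4/q')-1\big).$$
This is at least $1$ if $q'\ge6$, or if $q'=5$ and $r\ge15$. If $q'=4$ and $r\ge15$, then $e$ is finite and $e'=\infty$. The cases with $q'\le5$ and $r<15$ are in Table 2. We may therefore assume $e<e'$, and apply Lemma 3.1(3).

If $\delta\le5$, then $(p,q)$ is $(2,7)$ or $(2,9)$. Suppose $r>40$, and put $m=\lceil r/q\rceil$. Then $mQ$ is visible and $m\alpha'<2<m\alpha$, so $f(m)\neq f'(m)$. Hence $r\le40$, and the pair is in Table 2.

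If $\delta\ge6$, put $m=\lfloor\rho\rfloor$ and let $k$ be as in Lemma 3.1. If $k\le m+1$, then $(m+1)Q$ is not visible. If $k\ge m+2$, then
$$\gamma'_{m+2}\le e-f(m+1)=\sum_{pr<n\le(m+1)Q}\Delta(n)\le\sigma,$$
where $\sigma=1$ if $q>2p$ and $\sigma=2$ otherwise. Indeed, the only elements of $G$ in this range are $(m+1)Q$ and possibly $qr$. So
$$(2m+3)Q\geq(2\delta-1)r\qquad\text{or}\qquad(m+2)Q'\ge(\delta-1-\sigma)r. \tag{4.4}$$
Since $mQ<pr$, either alternative gives $\delta\le3p+2$, that is, $(p-1)(q-7)\le10$. The pairs satisfying this for which some $(p',q')$ exists are
$$(2,13),\ (2,15),\ (3,7),\ (3,10),\ (3,11),\ (4,9).$$
All have $\sigma=1$. With $r>mq$ prime to $QQ'$, condition (4.4) leaves only $(3,7)$ with $r\le29$ and $(3,10)$ with $r=11$. These are in Table 2. ∎

## 5. Four or More Singular Fibers

**Proposition 5.1.** *If $Y$ and $Y'$ are similar and $\max\{l,l'\}\ge4$, then $Y=Y'$.*

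Throughout this section we suppose that $Y\neq Y'$ is a counterexample. Put $w=q\chi$ and $\lambda=X/A$. Then
$$Aw=2\tilde d+\alpha=2\delta-1-\alpha,\qquad \lambda=w+1+1/\rho<w+2. \tag{5.1}$$

### 5.1. Locating the second generator

**Lemma 5.2.** *Both spheres satisfy $w>4$ and $Aw>19$. Neither is $\Sigma(2,3,5,r)$ with $r<30$.*

*Proof.* If $l\ge4$, then $\chi\ge173/210$, $q\ge5$, $Q\ge30$ and $r\ge7$. So $w>4$ and $d\ge10$. Thus both spheres have $d\ge10$ and $Aw>19$.

For a Brieskorn sphere this gives $w>4$ when $p\le4$. When $p\ge5$, we have $w>q(1-1/p)-2\ge4$ unless $(p,q)$ is $(5,6)$, $(5,7)$ or $(6,7)$. The first has $d\le9$. The others have $\alpha<2$ (as $d\geq10$) and $\alpha<4$ respectively, so $w>4$ by (5.1).

Let $Y=\Sigma(2,3,5,r)$ with $r<30$. Then $10\le d\le13$, and $\mu/2=19r-15$ is one of $118$, $194$, $232$, $308$, $346$, $422$, $536$. If $l'\geq4$ and $Q'\geq 42$, then $d'\geq14$. If $l'\geq 4$ and $Q'=30$, then $\mu=\mu'$ gives $Y=Y'$. So $l'=3$. Then $\delta'$ divides $\mu/2$, and $d<\delta'\le d+p'$ gives $11\le\delta'\le19$. Hence $\mu/2=308$, $d=13$, $\delta'=14$ and $r'=23$. But then $\alpha'>1$ and $d'\le12$. ∎

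Consequently, whichever of the two spheres has four or more singular fibers is of one of these types:
$$\begin{array}{llll}
\Sigma(2,3,5,r):&\lambda=35/6,& w>4.67,&\rho\ge6.2;\\
\Sigma(3,4,5,r):&\lambda=85/12,& w>5.36,&\rho\ge1.4;\\
q\ge7:&\lambda>8,& w>6.5,&\rho>1.
\end{array}\tag{5.2}$$

**Lemma 5.3.** *For either sphere, some visible $jQ$ has $f(j)>e$. For every visible $jQ$, if $f(j)>e$ then $j\alpha>A-1$, and if $f(j)<e$ then $j\alpha<A+1$.*

*Proof.* Put $x=j/\rho=j\alpha/A$ and $F=A(x-1)(w-1-x)$. By Lemma 2.3(3),
$$\big|f(j)-e-\rho F/2\big|<(\rho x+1)/2 .$$
If $4/3\le x\le2$, then $jQ$ is visible and $F>\frac{19}4(x-1)(3-x)\ge x+1$, so $f(j)>e$. This applies to $j=\lfloor2\rho\rfloor$. By monotonicity, $f(j)>e$ for all visible $jQ$ with $x\ge4/3$.

If $x<4/3$ and $|j\alpha-A|\ge1$, then $|F|\ge w-1-x>x$. So the integer $f(j)-e$ is zero or has the sign of $x-1$. ∎

**Lemma 5.4.** *If $e<e'$, then $\alpha<\alpha'$, $A<A'$, $e'-e\le A'-A$ and $2/\rho'<1+1/A'$.*

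*Proof.* Take $k$ from Lemma 3.1. By Lemma 5.3, $kQ$ is visible, so $\eta:=f(k)-e=\gamma_k-\gamma_k'\ge1$. Hence $\alpha<\alpha'$ and $\delta\le\delta'$. Lemma 5.3 also gives $k\alpha>A-1$ and $k\alpha'<A'+1$. This proves the bound on $\rho'$, and shows that
$$\eta+\delta'-\delta=\lfloor k\alpha'\rfloor-\lfloor k\alpha\rfloor\le A'-A+1.$$
So $A\le A'$. If $A=A'$, then $\delta=\delta'$ and $\rho'<\rho$, so $e'\le e$ by (3.3). Thus $A<A'$.

If $\delta<\delta'$, the display gives $\eta\le A'-A$. If $\delta=\delta'$, then $\lfloor j\alpha\rfloor=\lfloor j\alpha'\rfloor$ for $j=1$ and $j=k-1$, so $\eta=1\le A'-A$.

It remains to show that $e'\le f(k)$. At least $k+2$ elements of $H$ are at most $f(k)$. If $e'>f(k)$, then $(k+1)Q'$ is visible and $f'(k+1)\le f(k)<e'$, so $\gamma'_{k+1}\le\eta$. On the other hand, Lemma 5.3 and $w'>4$ give $\gamma'_{k+1}\ge\delta'-1-A'\ge A'>\eta$, a contradiction. ∎

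### 5.2. The product of the smaller multiplicities

Put
$$a=\sqrt\alpha,\quad b=\sqrt\beta,\quad E=\chi\sqrt P=wb,\quad L=E+a+b=\lambda b,$$
$$R=\frac{A^2}{B^2}\sum_{i\le l-2}(1-p_i^{-2}),\qquad \Theta=\frac{2A}{1+R}.$$
Then $ab=A$, $2\tilde d=a(E-a)$ and $2\tilde e=b(E-b)$. Formula (2.3) takes the two forms
$$2(\mu+1)=E^2-\alpha-\beta+RL^2,\qquad \mu+1=\frac{XZ}{\Theta}-X-Z+A. \tag{5.3}$$
For $l\le4$, direct substitution gives
$$\Theta=\frac{B^2}{2B-A+1}=\frac{A-1}{1-\theta^2},\qquad \theta=1-\frac{A-1}B .$$
Here $\theta=0$ if $l=3$, while $1/\theta=\frac{p_1}{p_1-1}+\frac{p_2}{p_2-1}\le\frac72$ if $l=4$. If $l\ge5$, then $B/A\ge59/30$ and $R\le 3A/(2B)\le45/59$. Therefore
$$\Theta=A-1\ \text{ if } l=3,\qquad \Theta\ge\tfrac{49}{45}(A-1)\ \text{ if } l\ge4. \tag{5.4}$$

**Lemma 5.5.** *$A=A'$ and $e=e'$.*

*Proof.* By Lemma 5.4 it suffices to prove $A=A'$. Suppose that $D=A'-A>0$. Then $A'\ge6$, and $\varepsilon=e'-e$ satisfies $0\le\varepsilon\le D$. Let $T=\max\{E-E',0\}$ and $a_0=\min\{a,a'\}$. We have the identities
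$$\begin{aligned}(a'-a)(E'-a-a')&=a(E-E')+2(\tilde d'-\tilde d),\\ (b'-b)(E'-b-b')&=b(E-E')+2(\tilde e'-\tilde e).\end{aligned}\tag{5.5}$$
Here $|\tilde d'-\tilde d|<1$, $-1<\tilde e'-\tilde e<1+\varepsilon$, and $a<\sqrt A<b'$. Hence
$$(w'-2)b'(a'-a)<a_0T+2,\qquad (w'-2)b'(b'-b)<b'T+2+2\varepsilon, \tag{5.6}$$
each inequality being trivial if its left side is negative. Since $D\le b'\max\{a'-a,0\}+a_0(b'-b)$, we obtain
$$D(w'-2)<2a_0T+2+(2+2\varepsilon)/\rho'. \tag{5.7}$$
The last term is less than $\frac76(1+D)$. This is clear if $\varepsilon=0$, and follows from Lemma 5.4 otherwise. So
$$D\big(w'-\tfrac{19}6\big)<2a_0T+\tfrac{19}6. \tag{5.8}$$

We also have
$$\alpha-\alpha'<4/(w'-2). \tag{5.9}$$
If $T>0$, this follows from the first identity in (5.5). If $T=0$, then $\alpha>\alpha'$ would give $\varepsilon=0$ and $D<a'(b'-b)<1$ by (5.6), which is impossible.

**Case $l=3$.** Then $l'\ge4$. We first show that $T=0$. Suppose $T>0$. Adding the inequalities (5.6) and using $4+2\varepsilon\le2A'$ gives $L>(1-\xi)L'$, where
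$$\xi=\frac2{\rho'\lambda'(w'-2)}<\frac2{33}$$
by (5.2). The second identity in (5.5), with the two spheres exchanged, gives $\beta-\beta'<2$. Also $\alpha-\alpha'<2$, and at most one of these two differences is positive, since $A<A'$. So (5.3) gives $RL^2<R'L'^2+2$. As $L'^2>384$ by (5.2), we get
$$0.88R<R'+0.01 .$$
By (5.4), $R'\le59/49$ and $R'\le(45R-4)/49$. The first bound gives $R<1.4$ and the second gives $R>1.8$. Hence $T=0$.

Now (5.8) gives $w'<19/3$, so $Y'$ is of one of the first two types in (5.2). For $\Sigma(2,3,5,r')$, inequality (5.7) gives $2.67D<2+(1+D)/3.1$, which is false. For $\Sigma(3,4,5,r')$, inequality (5.8) gives $D=1$. Then $p=11$ and $d\ge\delta-p\ge44$, whereas $d'<\delta'=37$.

**Case $l\ge4$.** Let $S=\sum p_i$ and $\omega=aS/E=S/(r\chi)$. We claim that $\omega\le3$ for a sphere with at least four singular fibers, and $\omega\le\frac92$ for a Brieskorn sphere with $p\ge7$. For five or more fibers, use $S<lr$. For the other cases, use $t/r+y/t\le1+y/r$ for $y\le t\le r$. With $y=3$ it gives $\sum(p_i/r+3/p_i)\le6$ for four fibers, on treating a multiplicity $2$ separately (then $r\geq9$). With $y=\frac92$ it gives $\sum(p_i/r+\frac{9}{2p_i})\le\frac92$ for three fibers. These are the claimed bounds.

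By Lemma 2.3(4), $E^2-E'^2\le S+S'$. So if $T>0$, then $2a_0T\le2(\omega E+\omega'E')/(E+E')$. Thus
$$2a_0T\le6\ \text{ if } l'\ge4,\qquad 2a_0T\le7.5\ \text{ if } l'=3 .$$
By (5.6), $\alpha'-\alpha<11.5/(w'-2)$. Together with (5.9) and $d=d'$, this gives
$$-\Big\lceil\frac4{\lambda'-4}\Big\rceil\le\delta'-\delta\le\Big\lceil\frac{11.5}{\lambda'-4}\Big\rceil. \tag{5.10}$$

Now apply (5.8), remembering that $A$ is not a prime power.

- Let $l'=3$. Then $\lambda'<15.84$, $10.5$, $8.73$ according as $D=1$, $D=2$, $D\ge3$. So either $D=1$ and $p'\in\{7,11,13,15\}$, or $D=2$ and $p'=8$.
- Let $l'\ge4$. Then $\lambda'<\frac{31}6+\frac{55}{6D}$. So the multiplicities of $Y'$ other than $r'$ are $(3,5,7)$, $(3,5,8)$, $(3,7,8)$ or $(5,7,8)$ with $D=1$, or $(3,4,5)$ with $D=2$.

Thus $A$ is $6$, $10$, $12$, $14$, $20$ or $34$. Correspondingly, $2\delta$ is
$$7q-5,\quad 13q-9,\quad 17q-11,\quad 19q-13,\quad 31q-19,\quad 49q-33 .$$
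Condition (5.10) and the bounds on $\lambda'$ leave the following ten pairs.

| $Y$ | $\mu$ | $Y'$ | $\mu'$ | obstruction |
|---|---|---|---|---|
| $(2,3,7,r)$ | $56r-44$ | $(7,8,r')$ | $42(r'-1)$ | modulo 7 |
| $(2,3,7,r)$ | $56r-44$ | $(7,9,r')$ | $48(r'-1)$ | modulo 8 |
| $(2,3,11,r)$ | $92r-72$ | $(7,13,r')$ | $72(r'-1)$ | modulo 3 |
| $(2,3,13,r)$ | $110r-86$ | $(7,16,r')$ | $90(r'-1)$ | modulo 5 |
| $(2,5,9,r)$ | $140r-108$ | $(11,12,r')$ | $110(r'-1)$ | modulo 5 |
| $(2,5,13,r)$ | $208r-160$ | $(11,17,r')$ | $160(r'-1)$ | modulo 5 |
| $(3,4,11,r)$ | $236r-176$ | $(13,16,r')$ | $180(r'-1)$ | modulo 8 |
| $(2,3,11,r)$ | $92r-72$ | $(8,11,r')$ | $70(r'-1)$ | $\tilde e'-\tilde e>0.68r-1.1$ |
| $(2,3,13,r)$ | $110r-86$ | $(7,15,r')$ | $84(r'-1)$ | $\tilde e'-\tilde e>0.27r-0.6$ |
| $(2,7,9,r)$ | $206r-158$ | $(3,5,8,r')$ | $218r'-162$ | $\tilde e'-\tilde e>0.67r-0.4$ |

In the first seven rows, coprimality makes $\mu=\mu'$ impossible for the stated modulus. In the last three, solving $\mu=\mu'$ for $r'$ and using (3.3) gives the stated bound. It exceeds $3$ in each case, whereas $\tilde e'-\tilde e<1+D\le3$. ∎

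### 5.3. Recovering the multiplicities

**Lemma 5.6.** *$B=B'$, $q=q'$ and $r=r'$.*

*Proof.* Assume $\alpha\le\alpha'$, so that $\beta\ge\beta'$. Put $i=\lfloor\alpha'\rfloor-\lfloor\alpha\rfloor\ge0$ and $j=\lfloor\beta\rfloor-\lfloor\beta'\rfloor\ge0$. Since $A$, $d$ and $e$ agree, (3.1) gives
$$X'=X+2i,\qquad Z'=Z-2j .$$
As $B=\gcd(X,Z)$, it suffices to prove $i=j=0$. Suppose this fails.

From $\beta=AZ/X$ we get $\beta-\beta'=2(j+i\rho')/\lambda=2(j+i\rho)/\lambda'$. Since $j<1+\beta-\beta'$,
$$j-1<\beta-\beta'<\min\Big\{\frac{2(1+i\rho')}{\lambda-2},\ \frac{2(1+i\rho)}{\lambda'-2}\Big\}. \tag{5.11}$$
By (5.2), one of $\rho(\lambda-2)$ and $\rho'(\lambda'-2)$ exceeds $6$. Hence
$$i-1<\alpha'-\alpha=(\beta-\beta')/(\rho\rho')<(1+i)/3,$$
and $i\le1$. Since $\lambda>5$, inequality (5.11) gives $j\le1$ if $i=0$, and $j\le2\rho'$ if $i=1$. If $B=B'$, then $B\ge5$ divides $2i$ and $2j$, which forces $i=j=0$. So $B\ne B'$.

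The second form of (5.3) gives
$$(\Theta'/\Theta-1)XZ=2i(Z'-\Theta')-2j(X-\Theta').$$
We have $\Theta'<2A<X$ and $jX\le Z+iZ'$. So the right side has absolute value at most $2Z$, and
$$|\Theta'/\Theta-1|\le2/X. \tag{5.12}$$

If one sphere is Brieskorn, then the left side is at least $4/49$ by (5.4). This contradicts $X>5A\ge30$. So $l,l'\ge4$. Since $B\ne B'$, the number $A$ has at least three prime factors, and $A\ge30$.

Suppose $l=l'=4$. Both $B$ and $B'$ are less than $2(A-1)$ and congruent to $A-1$ modulo $2$. Hence $|\theta-\theta'|=(A-1)|B-B'|/(BB')>1/(2A)$, and
$$|\Theta'/\Theta-1|\ge|\theta^2-\theta'^2|>2/(7A).$$
This contradicts (5.12), because $X>7A$ by (5.2).

Finally, suppose $\max\{l,l'\}\ge5$. Both $B/A$ and $B'/A$ are at least $43/30$, and one is at least $59/30$. So $B+B'\ge3.4A$ and $\lambda>10$. Put $m=\lfloor\alpha'\rfloor<A$ and $n=\lfloor\beta\rfloor\ge A$. We have the identities
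$$B(mr-Aq)+B'(Aq'-mr')=2A+2jm, \tag{5.13}$$
$$B(Ar-nq)+B'(nq'-Ar')=2A+2in. \tag{5.14}$$
The brackets in (5.13) are positive integers if $i=1$. Those in (5.14) are positive integers if $j=1$.

If $i=0$, then $j=1$, and (5.14) is impossible. So $i=1$, and (5.13) gives $jm\ge0.7A$. If $j\ge2$, then (5.11) gives $\rho'>3$ and $jm/A<j/\rho'<2/3$. So $j=1$.

The right side of (5.13) is now less than $4A$, so both brackets equal $1$. Thus $m$ is prime to $A$, and $2m=B+B'-2A$. It follows that $x=m/A>0.73$. Indeed, if $A=30$, then $m\ge23$. If $A\ge42$, then $B+B'\ge(\frac{85}{42}+\frac{61}{42})A$.

Subtracting (5.13) from (5.14) expresses $2(n-m)>0$ as a nonnegative integer combination of $B$ and $B'$. Since $n<\beta'+1<A^2/m+1$, we get
$$\frac{43}{30}\le\frac{2(n-m)}A<2\Big(\frac1x-x+\frac1{30}\Big)<1.35,$$
a contradiction. ∎

*Proof of Proposition 5.1.* By Lemmas 5.5 and 5.6, the two spheres have the same $P$ and $N$, and the same two largest multiplicities. List the multiplicities of each in decreasing order, and let $p>p'$ be the first entries that differ. These exist because $P=P'$ and $Y\neq Y'$. The products of the remaining multiplicities are equal, so $Y'$ has a multiplicity smaller than $p'$. Hence $p'\ge3$, $P\ge2p'qr$ and $\chi\ge173/210$. In particular $P/p$ and $P/p'$ are visible.

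Let $G_0$ be the semigroup generated by the $g_i$ of the common multiplicities preceding $p$ and $p'$. By (2.1) and Lemma 2.3(1), the elements of $G_0$ contribute the same multiset to both profiles. Remove it. By Lemma 2.3(2) and (3), the least remaining element is $h(P/p)$ for $Y$ and $h'(P/p')$ for $Y'$. These are the integers nearest to $\Phi(1/p)$ and $\Phi(1/p')$. They are different, because
$$\Phi(1/p')-\Phi(1/p)=\frac{P(p-p')}{2pp'}\Big(\chi-\frac1p-\frac1{p'}\Big)>r\Big(\frac{173}{210}-\frac7{12}\Big)>1 .$$
This contradicts $H=H'$. ∎

## 6. The Classification

*Proof of Theorem 1.2.* The exact sequence
$$\cdots\to\widehat{HF}_k\to HF^+_k\xrightarrow{U}HF^+_{k-2}\to\widehat{HF}_{k-1}\to\cdots$$
shows that (1) implies (2).

Assume (2). For $S^3$ and $\pm\Sigma(2,3,5)$, the group $\widehat{HF}$ has rank one, in degrees $0$ and $\pm2$. Let $\Sigma$ be any other $\Sigma(p_1,\dots,p_l)$. Its graded root has one vertex at each positive level and at least two at level $0$. So the top degree of $\widehat{HF}(-\Sigma)$ is odd, while its bottom degree is even. Reversing the orientation negates the degrees [OS1]. Thus $\widehat{HF}$ distinguishes $S^3$ and $\pm\Sigma(2,3,5)$ from all the others, and it detects the orientation.

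We may therefore assume that $Y$ and $Y'$ are as in Section 2. For even $k$,
$$\operatorname{rank}HF^+_k(-Y)-\operatorname{rank}HF^+_{k-2}(-Y)=\operatorname{rank}\widehat{HF}_k(-Y)-\operatorname{rank}\widehat{HF}_{k-1}(-Y).$$
So $HF^+(-Y)$ and $HF^+(-Y')$ have the same graded ranks. By Proposition 2.4 the spheres are similar, and Propositions 4.1 and 5.1 give (3).

For (3)$\Rightarrow$(1), Lemma 2.3(1) and (2.1) give the following data for every sphere in the indicated row of Table 1. Depths are listed in increasing order of the visible elements.

| row | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| depths | 0 | 0 | 0, 1 | 0, 1 | 0, 2, 3, 3 | 0, 2, 3, 4, 4 |
| $\nu$ | 0 | 0 | 0 | 1 | 2 | 3 |
| $\mu$ | 24 | 32 | 48 | 60 | 96 | 132 |

For a Brieskorn sphere, $\Delta$ takes values in $\{0,\pm1\}$ on $[0,N]$. So the ordered depths and $\nu$ determine its sequence of nonzero values there, and hence the graded root. Formula (2.4) gives the degree shift. Theorem 2.1 now yields the modules in Table 1, and duality gives the isomorphisms for the opposite orientation. ∎

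*Proof of Corollary 1.3.* Each row of Table 1 contains at most three manifolds. All of them have three singular fibers and reduced homology of rank at most nine. ∎
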